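# Molaron spectra and their Raman detection beyond the truncated basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity in a Fermi sea can bind one fermion into a dressed molecule, the molaron. Diessel, von Milczewski, Christianen and Schmidt proposed to measure its spectral function by Raman injection from a deeply bound dimer. They also identified its finite-momentum minimum as a precursor of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) phase. Both conclusions rest on a basis without particle-hole pairs. Here we remove this truncation and bound the errors. For narrow resonances we obtain the limiting line shape of the exact molaron, prove that its finite-momentum minimum survives, and show how to read the FFLO instability momentum from it. For any resonance width and mass ratio, including the contact limit at unitarity, we prove that the Raman response of a dimer of size $1/\kappa$ is a known two-body factor times the exact molaron spectral function. The error in amplitude is of order $(k_F/\kappa)^{3/2}$ at any energy resolution.

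---

A composite particle in a Fermi sea is rarely an exact eigenstate. It can exchange a constituent with the medium, emit particle-hole pairs of arbitrarily low energy, or dissociate. A spectral line found in a restricted basis may therefore move or disappear once these processes are allowed.

The molaron is a basic example. Variational and $T$-matrix calculations follow it far into the regime where the polaron is the ground state. There they predict a negative effective mass and a dispersion minimum at finite momentum [1–4]. Diessel *et al.* [5] related this minimum to FFLO pairing [6,7] by comparing numerical phase boundaries, and proposed a Raman protocol to observe it. Their protocol has since been suggested as a probe of FFLO criticality [8].

Two questions remain. First, the excited molaron lies inside a many-body continuum that the $T$-matrix omits [3], so its fine structure could be an artifact. Second, for a broad resonance the Raman signal of Ref. [5] contains a complex structure factor and a background, and it resembles the spectral function only qualitatively. Related work on bound-bound transitions treats two atoms [9], approximate many-body states [10,11], or sum rules and high-frequency tails [12]. A recent method sums all particle-hole excitations, but for the polaron spectrum of a quadratic model designed for heavy impurities [13]. To our knowledge, no earlier work bounds the omitted terms in either question.

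In this letter we give such bounds for the three-dimensional model of Ref. [5], with arbitrarily many particle-hole pairs in the final state. The proofs are in the appendices.

*Model.—* An impurity of mass $M_d=\alpha M_c$ and a bath fermion of mass $M_c$ can convert into a closed-channel molecule of mass $M=M_c+M_d$. Their reduced mass is $\mu$, and $\hbar=1$. We work in infinite volume at zero temperature. The Fermi sea $\Omega$ has density $n=k_F^3/6\pi^2$.

At total momentum $\mathbf q$, in the frame of the impurity [14], a state is a pair $(u_m,u_d)$ of bath vectors. The molecular component $u_m$ has equally many particles and holes, and the atomic component $u_d$ has one extra particle. The two-channel Hamiltonian is

$$
H=\begin{pmatrix}T_m+\nu& h\,c\\ h\,c^\dagger&T_d\end{pmatrix},\qquad c=\int_{|\mathbf k|<\Lambda}\frac{d^3k}{(2\pi)^3}\,c_{\mathbf k}. \tag{1}
$$

Here $T_m=K+(\mathbf q-\mathbf P)^2/2M$ and $T_d=K+(\mathbf q-\mathbf P)^2/2M_d$, where $K$ and $\mathbf P$ are the bath energy and momentum relative to $\Omega$. The scattering length $a$ and the range parameter $r^*>0$ enter through

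$$
h^2=\frac{\pi}{\mu^2r^*},\qquad \nu=h^2(\lambda-\gamma),\qquad \lambda=\frac{\mu\Lambda}{\pi^2},\qquad \gamma=\frac{\mu}{2\pi a}.
$$

At finite cutoff $\Lambda$ the coupling is bounded, so $H$ is self-adjoint. We write $o_\Lambda$ for terms that vanish as $\Lambda\to\infty$ with everything else fixed.

With $|m\rangle=(\Omega,0)$, the exact molaron Green's function and spectral measure are

$$
G(\mathbf q,z)=\langle m|(z-H)^{-1}|m\rangle=\int\frac{\mathcal A_{\mathbf q}(dE)}{z-E}.
$$

*Exact molaron line.—* At a narrow resonance the dispersion changes shape when the molecule approaches the Pauli-blocked two-atom threshold $E_c=k_F^2/2\mu$. This happens near $1/a=-k_F^2r^*$, where the molaron lies about $k_F^2/2M_d$ above the polaron. Define

$$
\delta=E_c+\frac1{2\mu a r^*},\quad \Gamma=\frac{E_c}{\pi k_Fr^*},\quad g=\frac{\alpha\delta^2}{4E_c\Gamma},\quad x=\frac{k_F|\mathbf q|}{M_d\,\delta},
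$$

and $E_0=E_c-\delta-\Gamma[\ln(4E_c/\delta)-2]$. We also need the Larkin-Ovchinnikov function [6,7] and a width:

$$
F(x)=\frac12\int_{-1}^1\ln|1-xt|\,dt,\qquad W(x)=\frac\pi2\max\Big(0,\,1-\frac1x\Big).
$$

**Theorem 1.** *Fix $\alpha$ and let $k_Fr^*\to\infty$ with $\delta>0$. Uniformly for bounded $x$, for $g$ in compact subsets of $(0,\infty)$, and for $\zeta$ in compact subsets of the upper half-plane,*

$$
\Gamma\,G(\mathbf q,E_0+\Gamma\zeta)=\frac1{\zeta-gx^2-F(x)+iW(x)}+O\!\left(\frac{\ln^2 k_Fr^*}{\sqrt{k_Fr^*}}\right)+o_\Lambda. \tag{2}
$$

Convergence of the Green's function implies weak convergence of the rescaled spectral measure. In the limit, all weight therefore lies in one Lorentzian line of half-width $\Gamma W(x)$, centered at

$$
E_{\rm mol}(\mathbf q)=E_0+\Gamma\,[gx^2+F(x)]. \tag{3}
$$

For $x\le1$ the line is sharp on the scale $\Gamma$, although it is embedded in the many-body continuum.

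The shape of this dispersion follows from

$$
F(x)=-\sum_{j\ge1}\frac{x^{2j}}{2j(2j+1)}\quad(x\le1),\qquad F'(x)=\frac1x-\frac1{2x^2}\ln\left|\frac{1+x}{1-x}\right|.
$$

The effective mass obeys $M/M^*=1-1/(6g)$, so it is negative for $g<1/6$. The minimum lies at finite momentum for $g<g_c$, where

$$
g_c=\max_{x>0}\,[-F(x)/x^2]\approx0.336. \tag{4}
$$

The maximum is attained at $x\approx1.05$, where $xF'=2F$.

For $g<g_c$ the minimum of Eq. (3) lies in $1<x<x_{\rm LO}$, where $x_{\rm LO}=\coth x_{\rm LO}\approx1.20$. Indeed, $-F/x^2$ increases on $(0,1]$, $F'(1)=-\infty$, and $F$ increases beyond $x_{\rm LO}$. Since $g_c>1/6$, the minimum jumps to finite momentum while the effective mass is still positive.

*Connection to FFLO.—* As in Ref. [5], we locate the FFLO instability at finite impurity density by the Thouless criterion of the $T$-matrix. In the limit of Theorem 1, the minority Fermi surface contributes a second copy of $F$ with the same argument, for every mass ratio (Appendix B). The instability occurs at the momentum that minimizes

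$$
2E_{\rm mol}(\mathbf q)-\frac{q^2}{2M}=2E_0+\Gamma\,[gx^2+2F(x)]. \tag{5}
$$

The pairing momentum can thus be read from the single-impurity spectrum at the same $a$ and $r^*$. It is nonzero for $g<2g_c$. In terms of the scattering length, the two boundaries are

$$
\frac1{k_Fa}\simeq-k_Fr^*+\sqrt{\frac{4g\,k_Fr^*}{\pi\alpha}},\qquad g=\begin{cases}g_c&\text{(molaron)},\\ 2g_c&\text{(FFLO)}.\end{cases} \tag{6}
$$

They agree at leading order, which accounts for their proximity [5] at large $k_Fr^*$. Their offsets from the line $1/k_Fa=-k_Fr^*$ differ by the factor $\sqrt2$. In this regime a finite-momentum molaron minimum is sufficient for a finite-momentum instability, but not necessary. These statements concern the linear instability, which a first-order transition may preempt [15].

*Injection from a small dimer.—* We now allow any resonance width. We use the initial state of Ref. [5]: a dimer at rest on top of the Fermi sea, with binding energy $\kappa^2/2\mu$. After a Raman kick $\mathbf q$ the state is

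$$
\psi=\Big(\theta_c\,\Omega,\ \ \theta_o\int_{k_F<|\mathbf k|<\Lambda}\frac{d^3k}{(2\pi)^3}\frac{\sqrt{8\pi\kappa}}{k^2+\kappa^2}\,c_{\mathbf k}^\dagger\Omega\Big). \tag{7}
$$

The amplitudes $|\theta_c|,|\theta_o|\le1$ describe transfer in the closed and open channels. Reference [5] treats $(\theta_c,\theta_o)=(1,0)$ and $(0,1)$. The golden-rule signal in an interval $I$ of final energies is $\mathcal R_{\mathbf q}(I)=\|1_I(H)\psi\|^2$.

Define $k_E^2=2\mu(E-q^2/2M)$ and

$$
s(E)=\theta_c+\theta_o\sqrt{\frac{2\kappa}{r^*}}\ \frac{1/a+r^*k_E^2-\kappa}{\kappa^2+k_E^2}. \tag{8}
$$

This factor contains only two-body parameters. For $\theta_c=0$ and $r^*\to0$ it reproduces the vacuum line strength of Ref. [9].

**Theorem 2.** *Let $\max(k_F,|\mathbf q|)\le k_0\le\kappa/2$. If $\kappa r^*<1$, assume also that $1/|a|\le\kappa$. Let $\Pi$ be the spectral projector of $H$ onto $|E|\le k_0^2/2\mu$. Then*

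$$
\big\|\Pi\big(\psi-s(H)|m\rangle\big)\big\|\le\varepsilon\equiv C\Big[\Big(\frac{k_F}\kappa\Big)^{3/2}+\Big(\frac{k_0}\kappa\Big)^2\Big]+o_\Lambda, \tag{9}
$$

*where $C$ depends only on the mass ratio.*

*Raman spectra without truncation.—* Divide the energy window into disjoint bins $I$ of any size. The triangle inequality in each bin and the orthogonality of different bins turn Eq. (9) into

$$
\sum_I\left[\sqrt{\mathcal R_{\mathbf q}(I)}-\sqrt{\int_I|s(E)|^2\,\mathcal A_{\mathbf q}(dE)}\right]^2\le\varepsilon^2. \tag{10}
$$

Up to this error, the signal is the exact spectral function times a known nonnegative factor. There is no background, and the error does not grow as the resolution is refined.

Because $C$ is independent of $r^*$, the bound extends to the contact limit, taken after $\Lambda\to\infty$. There the natural spectral function is that of the scattering amplitude, $h^2\mathcal A_{\mathbf q}$. For $\theta_c=0$ and $\theta_o=1$,

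$$
|s|^2\mathcal A_{\mathbf q}=\frac{2\mu^2}{\pi\kappa}\Big(1-\frac1{\kappa a}\Big)^2\,h^2\mathcal A_{\mathbf q}\,\big[1+O(k_0^2/\kappa^2)\big]. \tag{11}
$$

The prefactor is flat in energy and momentum. Take $k_0\sim k_F$ and $1/|a|\ll\kappa$, which includes unitarity. A spectral feature of natural weight $h^2\mathcal A\sim k_F/\mu^2$ then carries a fraction of order $k_F/\kappa$ of the signal. Equation (10) determines its weight with relative error $O(k_F/\kappa)$. Broad-resonance Raman spectra therefore give line shapes and weights as well as line positions.

Theorem 2 takes the initial state from Ref. [5] and does not derive its dressing by the bath. If the prepared state differs from it by $\varepsilon_i$ in norm, then $\varepsilon$ grows by at most $\varepsilon_i$. The broad-resonance signal still dominates if $\varepsilon_i^2\ll k_F/\kappa$. Perturbation theory in the atom-dimer scattering length suggests $\varepsilon_i\sim k_F/\kappa$, but we have not proved this.

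*Conclusion.—* In the full final-state Hilbert space, injection from a small dimer measures the molaron spectral function with a controlled error for any resonance width. At narrow resonances, the negative mass and the finite-momentum minimum belong to the exact spectrum, and they fix the momentum of the FFLO instability. Both results are asymptotic, and we have not evaluated the error constants. Whether the minimum survives at a broad resonance remains open. Equation (11) shows that a Raman experiment can decide this without a many-body model of the probe.

## Appendix A: Computation of the molaron line

**Notation.** In all appendices $\mu=1$ and $\chi=M_c/M$. The integrals $\int_k$ and $\int_l$ run over momenta between $k_F$ and $\Lambda$, and $\int_p$ runs over the Fermi sea, each with measure $d^3k/(2\pi)^3$. We split $c=c_>+c_<$ accordingly, so that $\|c_<\|=\sqrt n$ and $c^2=c_<^2=0$.

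Let $|k\rangle=c_k^\dagger\Omega$, $|k,p\rangle=c_k^\dagger c_p\Omega$ and $|l,k,p\rangle=c_l^\dagger c_k^\dagger c_p\Omega$. Then

$$
c|k\rangle=\Omega-\int_p|k,p\rangle,\qquad c^\dagger|k,p\rangle=\int_l|l,k,p\rangle-|k\rangle,\qquad c_>|l,k,p\rangle=|k,p\rangle-|l,p\rangle. \tag{A1}
$$

On these states the kinetic energies satisfy $T_m(k,p)\ge0$ and

$$
T_d(k)=\tfrac12(\mathbf k-\chi\mathbf q)^2+\frac{q^2}{2M},\qquad T_d(l,k,p)=\tfrac12\big(\mathbf l-\chi(\mathbf q-\mathbf k+\mathbf p)\big)^2+T_m(k,p). \tag{A2}
$$

In this appendix we also set $k_F=1$ and $L=\ln(1/h)$. The symbol $\lesssim$ hides constants that depend only on $\alpha$ and the compact sets in Theorem 1. Put $z=E_0+\Gamma\zeta$, $\eta=\operatorname{Im}z$ and $\nu_r=-h^2\gamma=E_c-\delta$. Then

$$
\delta\asymp h,\qquad |\mathbf q|\lesssim h,\qquad \eta\asymp h^2,\qquad |z-\nu_r|\lesssim h^2L.
$$

We use the elementary bound

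$$
\int d^3l\ \big|\tfrac12l^2+y-i\eta'\big|^{-2}\lesssim1/\eta'\qquad(y\ge-C,\ \ 0<\eta'\le1). \tag{A3}
$$

**Trial vector.** We construct an approximate solution of $(H-z)u\propto|m\rangle$, in the spirit of spectral concentration [16]. It has the form of the one-pair molecular ansatz [1–3], with regularized denominators.

Let $\Delta(k,p)=T_m(k,p)+h^2$. Since $|\mathbf q|\lesssim h$, we have $\Delta\gtrsim1-|\mathbf p|+|\mathbf k-\mathbf p|^2+h^2$. The set of $\mathbf p$ with $\Delta<y$ therefore has volume $\lesssim y^2$. For large $k$ we also have $\Delta\gtrsim k^2$. Hence

$$
S(k)\equiv\int_p\Delta^{-1}\lesssim1,\qquad \int_p\Delta^{-2}\lesssim L/k^4. \tag{A4}
$$

Let $S_0$ be the value of $S$ at $|\mathbf k|=1$ and $\mathbf q=0$, and put $t=|\mathbf k|-1$. For $t\le1$, the denominators of $S(k)$ and $S_0$ differ by $O(t+h)$. Using $2/(\Delta\Delta')\le\Delta^{-2}+\Delta'^{-2}$ and Eq. (A4), we find

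$$
|S(k)-S_0|\lesssim L\min(t+h,1). \tag{A5}
$$

Define

$$
R_1(k)=\frac1{T_d(k)-h^2S_0-z},\qquad U(k,p)=-\frac{h^2R_1(k)}{\Delta(k,p)},\qquad R_3=\frac1{T_d(l,k,p)-z-ih}.
$$

Take $u=(\Omega+u_2,\ u_1+u_3)$ with

$$
u_1=-h\int_kR_1|k\rangle,\qquad u_2=\int_{k,p}U|k,p\rangle,\qquad u_3=-h\int_{l,k,p}R_3U|l,k,p\rangle.
$$

Equation (A1) gives the exact identity $(H-z)u=D|m\rangle+r$, where

$$
D=\frac{q^2}{2M}+\nu_r-z-h^2\Big(\int_kR_1-\lambda\Big). \tag{A6}
$$

The residual $r=(r_2+r_4,\ r_1+r_3)$ has four mutually orthogonal parts:

$$
\begin{aligned}
r_1&=h^3\int_kR_1\,(S-S_0)|k\rangle,\\
r_2&=(\nu_r-z-h^2)u_2-h^2\int_{k,p}\Big(\int_lR_3-\lambda\Big)U|k,p\rangle+h^2\int_{l,k,p}R_3U|l,p\rangle,\\
r_3&=ih\,u_3,\\
r_4&=h\,c_<u_3.
\end{aligned}
$$

**Bounds on the residual.** By Eq. (A3), $\int_k|R_1|^2\lesssim h^{-2}$ and $\int_l|R_3|^2\lesssim h^{-1}$, uniformly in the remaining momenta. Equation (A4) then gives $\int_{k,p}k^4|U|^2\lesssim h^2L$. Thus

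$$
\|u_1\|\lesssim1,\qquad \|u_2\|\lesssim h\sqrt L,\qquad \|u_3\|\lesssim h^{3/2}\sqrt L,\qquad \|r_3\|+\|r_4\|\lesssim h^{5/2}\sqrt L.
$$

For $r_1$, fix a large constant $C_1$. Where $t\le C_1h$, use Eq. (A5) and $\int_k|R_1|^2\lesssim h^{-2}$. Elsewhere use $|R_1|\lesssim1/(k^2-1)$. This gives $\|r_1\|\lesssim h^3L$.

For the second term of $r_2$, split the $l$ integral at $|\mathbf l|=C_1|\mathbf k|$. The inner part is $\lesssim h^{-1/2}|\mathbf k|^{3/2}$ by Cauchy-Schwarz. In the outer part, $R_3$ equals $2/l^2$ plus a term odd in $\mathbf l$ plus $O(k^2/l^4)$. Therefore $|\int_lR_3-\lambda|\lesssim h^{-1/2}|\mathbf k|^{3/2}$.

For the third term, Minkowski's inequality and $\int_kk^{-4}\lesssim1$ give

$$
\Big\|\int_kR_3U\Big\|_{L^2(l)}\lesssim h^{-1/2}\int_k|U|\lesssim h^{-1/2}\Big(\int_kk^4|U|^2\Big)^{1/2}.
$$

Altogether, $\|r_2\|\lesssim h^{5/2}\sqrt L$. All these bounds are uniform in $\Lambda$.

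**The resolvent.** Complex conjugation of the amplitudes commutes with $H$, so $(H-\bar z)\bar u=\bar D|m\rangle+\bar r$. Combining this with the identity for $u$ and with $\langle m|u\rangle=1$ yields

$$
G=-\frac1D+\frac{\langle\bar u|r\rangle-\langle\bar r|(H-z)^{-1}|r\rangle}{D^2}.
$$

Cauchy-Schwarz in each sector gives $|\langle\bar u|r\rangle|\lesssim h^3L$. The second matrix element is at most $\|r\|^2/\eta\lesssim h^3L$. Since $\operatorname{Im}D\le-\eta$,

$$
\Gamma G=-\Gamma/D+O(hL). \tag{A7}
$$

**Evaluation of $D$.** Put $z'=z+h^2S_0$, and let $\vartheta$ be the angle between $\mathbf k$ and $\mathbf q$. We factorize $2(T_d-z')=(k-k_+)(k+k_-)$, where $k_\pm=1+O(h)$ and $k_+-k_-=2\chi q\cos\vartheta$.

The radial integral follows from partial fractions. The coefficient of $\ln\Lambda$ is odd in $\cos\vartheta$ and vanishes under the angular average $\langle\cdot\rangle$. What remains is

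$$
\begin{aligned}
\int_k\frac1{T_d-z'}-\lambda&=\frac1{\pi^2}\left\langle\frac{k_-^2\ln(1+k_-)-k_+^2\ln(1-k_+)}{k_++k_-}-1\right\rangle+o_\Lambda\\
&=\frac1{2\pi^2}\left\langle\ln\frac{4E_c}{T_d(|\mathbf k|=1)-z'}-2\right\rangle+O(hL)+o_\Lambda.
\end{aligned} \tag{A8}
$$

The last denominator equals $\delta(\omega-x\cos\vartheta)$, with $\omega=1+O(hL)$ in the lower half-plane. The function $\langle\ln(\omega-x\cos\vartheta)\rangle$ has modulus of continuity $y\ln(1/y)$ in $\omega$, uniformly for bounded $x$. This is immediate for $x\le1/2$ and follows from its explicit antiderivative otherwise. Its value at $\omega=1-i0$ is $F(x)-iW(x)$.

Using $\Gamma=h^2/2\pi^2$ and $q^2/2M=\Gamma gx^2$, we obtain

$$
-D/\Gamma=\zeta-gx^2-F(x)+iW(x)+O(hL^2)+o_\Lambda.
$$

With Eq. (A7), this proves Theorem 1. ∎

## Appendix B: Pairing instability at finite impurity density

We keep the units of Appendix A and send $\Lambda\to\infty$. Let the minority chemical potential be $\mu_d=1/2M_d-\sigma\ge0$. The sum of the two chemical potentials is then $z_0=E_c-\sigma$. With Fermi occupations $n_c$ and $n_d$, the Thouless criterion reads $\min_{\mathbf q}D_\sigma(\mathbf q)=0$, where

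$$
D_\sigma(\mathbf q)=\frac{q^2}{2M}+\sigma-\delta-h^2\left[\int\frac{d^3k}{(2\pi)^3}\frac{1-n_c(\mathbf k)-n_d(\mathbf q-\mathbf k)}{T_d(k)-z_0}-\lambda\right].
$$

The vacuum part of the bracket is nonpositive, and it vanishes for $q^2/2M<z_0$. The two Pauli terms are principal-value integrals over Fermi spheres. They become large only when the sphere of vanishing denominators nearly coincides with a Fermi surface, and then only logarithmically.

For $\sigma\ge\delta/2$ the bracket is therefore at most $O(L)$ for all $\mathbf q$. A zero requires $\sigma-\delta+q^2/2M\lesssim h^2L$, so it suffices to consider $\sigma\asymp h$ and $|\mathbf q|\le hL$.

Write $1-n_c-n_d=(1-n_c)+(1-n_d)-1$, and apply the real part of Eq. (A8) to each of the first two terms. For the majority sphere, the distance to threshold is $\sigma$ and the angular term is $q\cos\vartheta/M_d$. The minority sphere has radius $k_d=\sqrt{2M_d\mu_d}=1+O(h)$. Its distance to threshold is $k_d^2/2-z_0=-\alpha\sigma$, and its angular term is $\alpha k_d\,q\cos\vartheta/M_d$.

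The mass ratio thus cancels from the argument of $F$, and

$$
D_\sigma(\mathbf q)=\sigma-\delta+\frac{q^2}{2M}+2\Gamma F\Big(\frac q{M_d\sigma}\Big)-\Gamma\Big[2\ln\frac{4E_c}\sigma-\ln\alpha-4\Big]+o(\Gamma).
$$

As $\mu_d$ increases, the first zero appears at $\sigma=\delta+O(h^2L)$. Its momentum asymptotically minimizes $gx^2+2F(x)$. This gives Eq. (5), and solving the definition of $g$ for $1/a$ gives Eq. (6).

## Appendix C: Computation of the Raman response

Here $\lesssim$ hides constants that depend only on $\alpha$. Define

$$
E_*=\frac{q^2}{2M}-\frac{\kappa^2}2,\qquad R=(T_d-E_*)^{-1},\qquad N=\sqrt{2\pi\kappa}.
$$

Since $M\ge4$, we have $\kappa^2/4\le H-E_*\le\kappa^2$ on the range of $\Pi$.

The difficulty is that $h$ diverges in the contact limit, so a molecular residual $(hr,0)$ is not small in norm. The following lemma shows that its low-energy part is small nonetheless.

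**Lemma.** *Let $K_j=2^{j+1}\kappa$. Let $r=\sum_{j\ge0}r_j$ have at most two particle-hole pairs. Suppose that $r_j$ contains only momenta up to $K_j$ and that $\|r_j\|\le B\,2^{-3j/2}$. Then*

$$
\|\Pi(hr,0)\|\lesssim\sqrt\kappa\,B+o_\Lambda.
$$

*Proof.* Let $f_i$ be constant on the shell $K_{i-1}<|\mathbf k|\le K_i$ and zero elsewhere, with $\int_kf_i=1$. Put $b_i^\dagger=\int_kf_ic_k^\dagger$. Then $\{c,b_i^\dagger\}=1$ and $\|b_i^\dagger\|\lesssim K_i^{-3/2}$.

Let $J$ be the largest index with $K_J\le\Lambda$. For $j<J$ set

$$
w_j=b_{j+1}^\dagger r_j+\sum_{i=j+1}^{J-1}b_{i+1}^\dagger b_i^\dagger\,c\,r_j.
$$

Because $c^2=0$, the sum telescopes under $c$, and $cw_j=r_j-b_J^\dagger c\,r_j$. Consequently

$$
(hr_j,0)=(H-E_*)(0,w_j)-\big(0,(T_d-E_*)w_j\big)+(h\,b_J^\dagger c\,r_j,0).
$$

Modes above $K_j$ are empty in $r_j$, so $\|cr_j\|\lesssim K_j^{3/2}\|r_j\|$. Each term of $w_j$ has a bounded number of excitations. Hence $T_d-E_*$ is $O(K_j^2)$ on its first term and $O(K_i^2)$ on the term with index $i$.

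After applying $\Pi$, the first two vectors on the right have norm

$$
\lesssim K_j^{1/2}\|r_j\|+\sum_{i>j}K_i^{-1}K_j^{3/2}\|r_j\|\lesssim K_j^{1/2}\|r_j\|.
$$

These sum to $O(\sqrt\kappa B)$. The third vectors, together with the pieces $j\ge J$, contribute $O\big(hB(\kappa/\Lambda)^{3/2}\ln(\Lambda/\kappa)\big)=o_\Lambda$. ∎

**The structure factor.** We use the dressing map familiar from the theory of point interactions [17,18],

$$
\mathcal J\xi=(-\xi/h,\ Rc^\dagger\xi).
$$

It obeys

$$
(H-E_*)\mathcal J\xi=\Big(h\,(cRc^\dagger-\lambda+\gamma)\xi-(T_m-E_*)\xi/h,\ 0\Big). \tag{C1}
$$

First consider $\psi^0=(0,NRc^\dagger\Omega)=N(\mathcal J\Omega+|m\rangle/h)$. Its amplitude is $NR(k)$, with $R(k)=2/[(\mathbf k-\chi\mathbf q)^2+\kappa^2]$. Direct integration gives

$$
\int_kR-\lambda=-\frac\kappa{2\pi}+d,\qquad d=O(n/\kappa^2)+o_\Lambda.
$$

Write $s=\theta_c+\theta_os_o$. Equations (A1) and (C1) then give

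$$
(H-E_*)\psi^0=(H-E_*)s_o(H)|m\rangle+N(hr^0,0),\qquad r^0=d\,\Omega-\int_{l,p}R(l)|l,p\rangle. \tag{C2}
$$

Here we used $(E-E_*)s_o(E)=(Nh/2\pi)(1/a+r^*k_E^2-\kappa)$. We claim that

$$
\|\Pi(hr^0,0)\|\lesssim\sqrt n+o_\Lambda. \tag{C3}
$$

Given this, dividing Eq. (C2) by $H-E_*$ on the range of $\Pi$ yields

$$
\|\Pi(\psi^0-s_o(H)|m\rangle)\|\lesssim(k_F/\kappa)^{3/2}+o_\Lambda. \tag{C4}
$$

**Proof of Eq. (C3).** If $\kappa r^*\ge1$, then $h\lesssim\sqrt\kappa$. The claim follows from $\|r^0\|\lesssim\sqrt{n/\kappa}+o_\Lambda$.

Now let $\kappa r^*<1$, so that $1/h\lesssim\kappa^{-1/2}$ and $|\gamma|\lesssim\kappa$. The $l^{-2}$ tail of $r^0$ decays too slowly for the lemma. We cancel it by removing the bath amplitude at the position of the molecule. Set

$$
\xi=-b_0^\dagger c\,\Omega,\qquad\text{so that}\qquad c(\Omega+\xi)=0,\qquad \|\xi\|\lesssim\sqrt{n/\kappa^3}.
$$

With $r=r^0+(cRc^\dagger-\lambda+\gamma)\xi$, Eq. (C1) gives

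$$
(hr^0,0)=(hr,0)-(H-E_*)\mathcal J\xi-\big((T_m-E_*)\xi/h,\ 0\big).
$$

We have $\|\mathcal J\xi\|\lesssim\kappa^{-1/2}\|\xi\|$ and $\|(T_m-E_*)\xi\|\lesssim\kappa^2\|\xi\|$. After applying $\Pi$, the last two vectors are therefore $O(\sqrt n)$.

To treat $r$, put $\Delta R=R(l,k,p)-R(l)$. Equation (A1) gives

$$
\begin{aligned}
r={}&d\,\Omega+n\,c\int_kR(k)f_0(k)|k\rangle-\int_{k,p}f_0(k)\Big[\int_lR(l,k,p)-\lambda+\gamma\Big]|k,p\rangle\\
&+\int_{l,k,p}f_0(k)\,\Delta R\,\big(|l,p\rangle-c_<|l,k,p\rangle\big).
\end{aligned}
$$

The subtraction of $R(l)$ in the very last term is allowed because $c_<\int_p|l,k,p\rangle=0$.

On the support of $f_0$, Eq. (A2) gives $R(l,k,p)=2/[(\mathbf l-\mathbf l_0)^2+y^2]$ with $|\mathbf l_0|\lesssim\kappa$ and $y\asymp\kappa$. Hence the square bracket is $O(\kappa)$, and $|\Delta R|\lesssim\kappa(l^2+\kappa^2)^{-3/2}$.

The first line of $r$ has momenta up to $K_0$ and norm $\lesssim\sqrt{n/\kappa}+o_\Lambda$. The $j$th shell of the second line has norm $\lesssim\sqrt n\,\kappa K_j^{-3/2}$, since $\sqrt n\,\|f_0\|\lesssim1$. The lemma applies with $B\lesssim\sqrt{n/\kappa}+o_\Lambda$ and proves Eq. (C3).

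**The Raman recoil.** The open-channel part of Eq. (7) is $\theta_o[\psi^0+N(0,\varphi)]$, where $\varphi$ has amplitude

$$
\frac2{k^2+\kappa^2}-R(k)=\frac{-4\chi\,\mathbf k\cdot\mathbf q+O(q^2)}{(k^2+\kappa^2)^2}.
$$

Put $v=(T_d+k_0^2/2)^{-1}\varphi$. Then $(H+k_0^2/2)(0,v)=(h\,cv,\varphi)$, so

$$
\|\Pi(0,\varphi)\|\le k_0^2\|v\|+\|\Pi(h\,cv,0)\|.
$$

The inverse of $T_d(k)+k_0^2/2$ equals $2/(k^2+k_0^2)+O\big(k_0(k^2+k_0^2)^{-3/2}\big)$. The amplitude of $v$ and its even part therefore satisfy

$$
|v(k)|\lesssim\frac{k_0}{\sqrt{k^2+k_0^2}\,(k^2+\kappa^2)^2},\qquad |v_{\rm even}(k)|\lesssim\frac{k_0^2}{(k^2+k_0^2)(k^2+\kappa^2)^2}.
$$

It follows that $\|v\|\lesssim k_0\kappa^{-7/2}$ and $|\int_kv|\lesssim k_0^2\kappa^{-3}$. The vector $cv=(\int_kv)\Omega-\int_{k,p}v(k)|k,p\rangle$ thus meets the hypothesis of the lemma with $B\lesssim k_0^2\kappa^{-3}$. We conclude that

$$
N\|\Pi(0,\varphi)\|\lesssim(k_0/\kappa)^2+o_\Lambda.
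$$

The closed-channel part of $\psi$ is exactly $\theta_c|m\rangle$. Together with Eq. (C4), this proves Theorem 2. ∎
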